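\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\w}{\omega}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\zm}{\mathrm{o}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cond}{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Matsuo-Norton trace formulae\\ for extended Griess algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a proof by hand of Yamauchi's trace formulae of degrees one to five for the
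extended Griess algebra of a vertex operator superalgebra with an involution.
Two test vectors show that the hypothesis of the formulae of degrees four and five
forces the Griess algebra to be one-dimensional, so that each of them has only one case.
The formula of degree three follows from that of degree two and takes a factorized form.
\end{abstract}

\tableofcontents

\section{Introduction}

Traces on the Griess algebra connect the structure of a vertex operator algebra (VOA)
with the characters of its automorphism group.
Norton \cite{N} found the traces of products of up to five adjoint operators for the
Monster algebra. Matsuo \cite{Ma} derived such formulae for VOAs with few invariants of
low weight, using either Casimir vectors or the projection to the Virasoro subalgebra.
H\"ohn \cite{Ho} isolated the property needed there under the name of a
{\it conformal design}.

Yamauchi \cite[Theorem 4.11]{Y} carried the formulae over to the extended Griess algebra
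$V_2\oplus V_h$ of a vertex operator superalgebra (SVOA) with an involution.
If $V_h$ is a conformal $2n$-design with $n\le 5$, his theorem expresses
$$
  \tr_{V_h}\zm(a^0)\cdots\zm(a^{n-1}),\qquad a^i\in V_2,
$$
through the product and the bilinear form of $V_2$.
His proof determines the 41 coefficients of the Casimir vectors of weights 2 to 10.
It then pairs these vectors with products of up to five elements of $V_2$ and rewrites
every pairing inside the Griess algebra. A computer is used for the calculation.
Hashikawa \cite{Ha} later studied trace formulae for conformal 4-designs of SVOAs.
We know of no other proof of the whole theorem.

Our aim is a proof which needs neither the explicit higher Casimir vectors nor the rewriting.
The conformal vector $\w$ acts on $V_h$ by a scalar, so only its orthogonal complement
$P$ in $V_2$ matters. Suppose $P\ne0$ and take $a\in P$ with $(a|a)=1$.
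With modes indexed as for the Virasoro algebra, consider
\begin{equation}\label{eq:v}
  v(i,j)=a_{-i}a_{-j}\vac-\frac2c\,L_{-i}L_{-j}\vac ,
\end{equation}
where $c$ is the central charge.
The vector $v(3,3)$ pairs non-trivially with only one Virasoro monomial, and $v(5,3)$ with only two.
If $V_h$ is a 6-design, the first vector leads to
\begin{equation}\label{eq:Q}
  Q(c,h):=c^2+7c+4-31(c+4)h+248h^2=0 .
\end{equation}
If $V_h$ is an 8-design, the second leads to $41h=3c+5$.
These equations have no common solution with $h\in\frac12\Z$.
Hence $V_2=\C\w$ in degrees 4 and 5, and it remains only to add up the stated coefficients.
In degree 3 we split off the part of $\zm(a)\zm(b)$ that a third element of $P$ can detect,
and apply the formula of degree 2.

The idea that weights 6 and 8 restrict the parameters is not ours.
Matsuo \cite[Section 3]{Ma} obtains such restrictions from a proper idempotent.
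H\"ohn \cite[Section 4]{Ho} obtains them, also for top levels of modules, from highest weight
vectors in a product of two Virasoro subalgebras, and applies them to 6- and 8-designs of SVOAs
of minimal weight at most 2. In particular, the relation \eqref{eq:Q} goes back to him.
Tuite \cite{T} and Tuite and Van \cite{TV} obtain restrictions of the same kind from
correlation functions of primary vectors.
What we contribute is the short derivation by \eqref{eq:v}, which assumes neither an idempotent
nor positivity, and its use to prove the trace formulae.

Section 2 treats zero-modes and Casimir vectors.
Section 3 derives the restrictions, and Section 4 states and proves the trace formulae.
Section 5 illustrates them on the Baby-monster SVOA.
The appendix, Section 6, contains the Virasoro commutations we use and the sums of the
coefficients. No result of \cite{Y} enters the proofs.

\paragraph{Notation and Terminology.}
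The ground field is $\C$.
For homogeneous $x$ of integral weight we write
$Y(x,z)=\sum x_{(n)}z^{-n-1}=\sum x_nz^{-n-\wt x}$.
Thus $x_n$ lowers weights by $n$, and $L_n=\w_n$.
The zero-mode $\zm(x)=x_0$ is extended linearly in $x$.
We use the associativity, commutator, skew-symmetry and $L_{-1}$-derivative formulae
\cite{FHL}, and normalize invariant bilinear forms \cite{Li} by $(\vac|\vac)=1$.
The subalgebra generated by $\w$ is $W=\bigoplus W_m$.
It is spanned by the {\it monomials}
$[n_1\cdots n_r]=L_{-n_1}\cdots L_{-n_r}\vac$ with $n_1\ge\dots\ge n_r\ge2$.
For instance, $[332]=L_{-3}L_{-3}L_{-2}\vac$.

\section{Zero-modes and Casimir vectors}

\subsection{The setting}

The following is assumed throughout. It is implied by Conditions 1 and 2 of \cite{Y}.

\begin{cond}\label{cond:1}
$V$ is an SVOA of CFT-type and central charge $c$, and $g$ is an involution of $V$
with eigenspaces $V^\pm$.\\
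(1) $V$ has a non-degenerate invariant bilinear form and is a direct sum of highest weight
modules over the Virasoro algebra.\\
(2) $V^+$ has no weights strictly between 0 and 2.\\
(3) $V^-$ is non-zero, with lowest weight $h\in\frac12\Z$.
\end{cond}

Let $U=\bigoplus U_m$ be the even part of $V^+$.
As in \cite{Y}, we write $V_2$ for $U_2$ and $V_h$ for the lowest weight space of $V^-$.
We have $h>0$, since the weight 0 space $\C\vac$ lies in $V^+$. Put
$$
  d=\dim V_h,\qquad \tau(x)=d^{-1}\tr_{V_h}\zm(x)\quad(x\in U).
$$
The Griess algebra $V_2$ has the commutative product $ab=a_0b$, with $\w a=2a$, and the
symmetric forms $(a|b)$ and $(a|b|y)=(ab|y)$.
The bilinear form is non-degenerate on $V_2$, because it is $g$-invariant and distinct
weight spaces are orthogonal.
Since $U_1=0$, every $a\in V_2$ satisfies $(a_nx|y)=(x|a_{-n}y)$ and
\begin{equation}\label{eq:comm}
\begin{aligned}
  {}[L_m,a_n]&=(m-n)a_{m+n}+\tfrac{m^3-m}{6}(a|\w)\delta_{m+n,0},\\
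  [a_m,a_n]&=\tfrac{m-n}{2}(aa)_{m+n}+\tfrac{m^3-m}{6}(a|a)\delta_{m+n,0}.
\end{aligned}
\end{equation}
The elements of $P=\{a\in V_2\mid (a|\w)=0\}$ are primary.
If $c\ne0$, then $V_2=\C\w\oplus P$ and the form is non-degenerate on $P$.

\subsection{Zero-modes on the top level}

The next identities belong to Zhu's theory \cite{Z}. We include their proof.

\begin{lem}\label{lem:zero}
Let $a\in V_2$, let $x\in U$ be homogeneous, and let $n\ge1$ and $i,j\ge2$. On $V_h$,
\begin{align}
  \zm(x)\zm(a)&=\zm(a_{-2}x+a_{-1}x),\label{eq:z1}\\
  \zm(L_{-n}x)&=(-1)^n\big((n-1)h+\wt x\big)\zm(x),\label{eq:z2}\\
  \zm(a_{-i}a_{-j}\vac)&=(-1)^{i+j}\Big((i-1)(j-1)\zm(a)^2+\tbinom j2\zm(aa)\Big).\label{eq:z3}
\end{align}
\end{lem}

\begin{proof}
The associativity formula reads
$$
  \zm(a_{-n}x)=\sum_{r\ge0}(-1)^r\binom{1-n}{r}\big(a_{-n-r}x_{n+r}+(-1)^nx_{1-r}a_{r-1}\big).
$$
Positive modes annihilate $V_h$, so there
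$\zm(a_{-n}x)=(-1)^n\big((n-1)x_0a_0+[x_1,a_{-1}]\big)$.
The sum of the cases $n=1,2$ is \eqref{eq:z1}.
For \eqref{eq:z2} use $[x_1,L_{-1}]=(\wt x)x_0$.
For \eqref{eq:z3} take $x=a_{-j}\vac=L_{-1}^{j-2}a/(j-2)!$.
Then $x_0=(-1)^j(j-1)a_0$ and $x_1=(-1)^j\binom j2a_1$, while $[a_1,a_{-1}]=\zm(aa)$.
\end{proof}

\subsection{Conformal design and Casimir vector}

Let $\pi:V\to W$ be the projection along the highest weight summands of positive highest weight.
These summands contain no vector of weight 0, so by invariance they are orthogonal to $W$.

\begin{df}[\cite{Ho}]
$V_h$ is a {\it conformal $t$-design} based on $U$ if $\tau(x)=\tau(\pi(x))$ for all
$x\in U_m$ with $m\le t$.
\end{df}

Define
\begin{gather*}
  D_2=c,\qquad D_4=(5c+22)D_2,\qquad D_6=(2c-1)(7c+68)D_4,\\
  D_8=(3c+46)(5c+3)D_6,\qquad D_{10}=(11c+232)D_8 .
\end{gather*}
We use one standard consequence of the Kac determinant formula (see \cite[Section 1.2]{Ma}):
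if $D_t\ne0$ and $m\le t$, then the monomials of weight $m$ are a basis of $W_m$ and the
form is non-degenerate on $W_m$.

\begin{cond}\label{cond:2}
For $t\in\{2,4,6,8,10\}$, we say that $(\mathrm C_t)$ holds if $V_h$ is a conformal
$t$-design based on $U$ and $D_t\ne0$.
\end{cond}

The requirement $D_t\ne0$ is Condition 3 of \cite{Y}.
Note that $(\mathrm C_t)$ implies $(\mathrm C_s)$ for $s\le t$.

\begin{lem}\label{lem:cas}
Assume $(\mathrm C_t)$. For $m\le t$ there is a unique $\kappa_m\in W_m$ such that
$\tau(x)=(-1)^m(\kappa_m|x)$ for all $x\in U_m$. Moreover $\kappa_0=\vac$ and
\begin{equation}\label{eq:rec}
  L_n\kappa_m=\big((n-1)h+m-n\big)\kappa_{m-n}\qquad(1\le n\le m).
\end{equation}
\end{lem}

\begin{proof}
By non-degeneracy, exactly one $\kappa_m$ satisfies the equality for all $x\in W_m$.
For $x\in U_m$, neither side changes when $x$ is replaced by $\pi(x)$.
By \eqref{eq:z2}, the two sides of \eqref{eq:rec} have the same pairing with each element of $W_{m-n}$.
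\end{proof}

The $\kappa_m$ are the Casimir vectors of \cite{Ma,Y} divided by $d$, although we do not need this.
Let $k_\lambda$ be the coefficient of the monomial $[\lambda]$ in the Casimir vector of the
same weight, and abbreviate
$$
  \alpha=k_2,\qquad \beta=k_{22},\qquad \gamma=k_{222},\qquad \eta=k_{2222}.
$$
Whenever we compare coefficients in \eqref{eq:rec}, the equations can be read off from the
table in Section \ref{app:vir}. For $m\le4$ they are
$$
  \tfrac c2\alpha=h,\qquad 4k_3=2\alpha,\qquad 5k_4+3\beta=3k_3,\qquad 6k_4+(c+8)\beta=(h+2)\alpha .
$$
So under $(\mathrm C_4)$, with $\nu=2h/D_4\ne0$,
\begin{equation}\label{eq:low}
  \alpha=(5c+22)\nu,\qquad \beta=(5h+1)\nu,\qquad k_3=\tfrac12\alpha,\qquad k_4=\tfrac3{10}(\alpha-2\beta).
\end{equation}

\section{Conformal 6- and 8-designs}

\subsection{Two test vectors}

\begin{lem}\label{lem:test}
Suppose $P\ne0$. Then $(\mathrm C_6)$ implies $4k_{33}=\beta$, and $(\mathrm C_8)$ implies
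$5k_{53}+4k_{332}=\beta$.
\end{lem}

\begin{proof}
Choose $a\in P$ with $(a|a)=1$ and define $v(i,j)$ by \eqref{eq:v} for all integers $i,j$.
The vector $p=aa-\frac2c\,\w\w$ lies in $P$, so $\tau(p)=\alpha(\w|p)=0$.
Apply \eqref{eq:z3} to $a$ and to $\w$ and take traces. In the weights covered by
Lemma \ref{lem:cas} we get
\begin{equation}\label{eq:ratio}
  (\kappa_{i+j}\,|\,v(i,j))=(i-1)(j-1)\,(\kappa_4\,|\,v(2,2))\qquad(i,j\ge2).
\end{equation}

We now compute these pairings directly. By \eqref{eq:comm}, for $n,i,j\ge2$,
$$
  L_nv(i,j)=(n+i)v(i-n,j)+(n+j)v(i,j-n)-\tfrac{n^3-n}{6}\big(\delta_{n,i}[j]+\delta_{n,j}[i]\big).
$$
Work modulo the Virasoro submodule $W^\perp$, which contains $p$.
If $j\le1$ then $v(i,j)=0$. If $i\le1$ then $v(i,j)=\frac{j-i}2p_{-i-j}\vac\equiv0$ by \eqref{eq:comm}.
Hence the $L_n$ with $n\ge2$ annihilate $v(2,2)$, $v(3,3)$ and $v(5,3)$ modulo $W^\perp$,
with the exceptions
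\begin{gather*}
  L_2v(2,2)\equiv-2[2],\qquad L_3v(3,3)\equiv-8[3],\\
  L_5v(5,3)\equiv-20[3],\qquad L_3v(5,3)\equiv8v(2,3)-4[5],\qquad L_2v(5,3)\equiv7v(3,3).
\end{gather*}
In particular $L_2^2v(5,3)\equiv0$.
Also $L_3^2v(5,3)\equiv-64[2]$, since $L_3v(2,3)\equiv-4[2]$ and $L_3[5]=8[2]$.
As $([2]\,|\,[2])=c/2$ and $([3]\,|\,[3])=2c$, we obtain
$$
  (\kappa_4|v(2,2))=-c\beta,\quad (\kappa_6|v(3,3))=-16c\,k_{33},\quad
  (\kappa_8|v(5,3))=-40c\,k_{53}-32c\,k_{332}.
$$
By \eqref{eq:ratio}, the second and third are 4 and 8 times the first.
\end{proof}

\subsection{Weight 6}

\begin{prop}\label{prop:six}
Suppose $P\ne0$ and $(\mathrm C_6)$ holds. Then $Q(c,h)=0$, $5c+44\ne0$, and
\begin{equation}\label{eq:gamma}
  3(5c+44)\gamma=2(5h+2)\beta,\qquad 372\gamma=31\beta-\alpha=(155h-5c+9)\nu .
\end{equation}
\end{prop}

\begin{proof}
From $L_1\kappa_5=4\kappa_4$ we have $k_5=\frac15(\alpha-2\beta)$ and $k_{32}=\beta$.
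Then $L_1\kappa_6=5\kappa_5$ reads
$$
  7k_6+4k_{33}+6\gamma=\alpha-2\beta,\qquad 5k_{42}+8k_{33}+9\gamma=5\beta .
$$
Together with Lemma \ref{lem:test} this gives
\begin{equation}\label{eq:six}
  k_{33}=\tfrac14\beta,\qquad k_6=\tfrac17(\alpha-3\beta-6\gamma),\qquad k_{42}=\tfrac35(\beta-3\gamma).
\end{equation}
The coefficients of $[22]$ in $L_2\kappa_6$ and of $[3]$ in $L_3\kappa_6$ give
$$
  6k_{42}+(24+\tfrac32c)\gamma=(h+4)\beta,\qquad
  9k_6+7k_{42}+(18+4c)k_{33}+15\gamma=(h+\tfrac32)\alpha .
$$
Insert \eqref{eq:six}, and in the second equation use $h\alpha-c\beta=\frac15(22\beta-\alpha)$,
which follows from \eqref{eq:low}. The result is \eqref{eq:gamma}.
Eliminating $\gamma$ and dividing by $\nu$, we find
$$
  248(5h+1)(5h+2)=(5c+44)(155h-5c+9).
$$
The left side minus the right side is $25\,Q(c,h)$.
The left side is positive, so $5c+44\ne0$.
\end{proof}

\subsection{Weight 8}

\begin{thm}\label{thm:eight}
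If $(\mathrm C_8)$ holds, then $V_2=\C\w$.
\end{thm}

\begin{proof}
Suppose $P\ne0$. The relation $L_1\kappa_7=6\kappa_6$ contains
$$
  4k_{322}=6\gamma,\qquad 5k_{43}+3k_{322}=6k_{33},\qquad 6k_{52}+4k_{43}=6k_{42}.
$$
By \eqref{eq:six}, $k_{322}=\frac32\gamma$ and $k_{52}=\frac25(\beta-3\gamma)$.
For $m=8$ we use five coefficients of \eqref{eq:rec}:
\begin{align}
  [33]\text{ in }L_2\kappa_8:&\quad 7k_{53}+(10+\tfrac c2)k_{332}=\tfrac14(h+6)\beta,\label{eq:a}\\
  [322]\text{ in }L_1\kappa_8:&\quad 5k_{422}+8k_{332}+18\eta=\tfrac{21}2\gamma,\label{eq:b}\\
  [52]\text{ in }L_1\kappa_8:&\quad 7k_{62}+4k_{53}+4k_{332}+24\eta=\tfrac{14}5(\beta-3\gamma),\label{eq:c}\\
  [32]\text{ in }L_3\kappa_8:&\quad 9k_{62}+8k_{53}+14k_{422}+(42+4c)k_{332}+60\eta=(2h+5)\beta,\label{eq:d}\\
  [222]\text{ in }L_2\kappa_8:&\quad 6k_{422}+(48+2c)\eta=(h+6)\gamma.\label{eq:e}
\end{align}
By Lemma \ref{lem:test}, equation \eqref{eq:a} becomes $2(5c+44)k_{332}=(5h+2)\beta$.
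Since $5c+44\ne0$, comparison with \eqref{eq:gamma} shows $k_{332}=\frac34\gamma$.
Now Lemma \ref{lem:test}, \eqref{eq:b} and \eqref{eq:c} give in turn
$$
  k_{53}=\tfrac15(\beta-3\gamma),\qquad k_{422}=\tfrac9{10}(\gamma-4\eta),\qquad
  k_{62}=\tfrac17(2\beta-9\gamma-24\eta).
$$
Subtracting 8 times \eqref{eq:a} from \eqref{eq:d} removes $c$ and $h$:
$$
  9k_{62}-48k_{53}+14k_{422}-38k_{332}+60\eta=-7\beta .
$$
With the values just found, this equation and \eqref{eq:e} become
$$
  1488\eta=93\gamma-2\beta,\qquad (5h+3)\gamma=2(5c+66)\eta .
$$
By \eqref{eq:low} and \eqref{eq:gamma}, the first says $5952\eta=(115h-5c+1)\nu$.
The second therefore says
$$
  8(5h+3)(155h-5c+9)=(5c+66)(115h-5c+1).
$$
Here the left side minus the right side is $25\,Q(c,h)+10(3c+5-41h)$.
So $3c=41h-5$, and substitution gives
$$
  0=9\,Q(c,h)=4(5h+1)(5h-11).
$$
This is impossible for $h\in\frac12\Z$.
\end{proof}

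\begin{rem}
In \cite[Remark 4.13]{Y}, Yamauchi notes the lack of non-trivial examples for degrees 4 and 5,
and that his formulae did not yield the contradiction he expected.
By Theorem \ref{thm:eight} there is no example with $\dim V_2>1$.
Unlike his derivation, ours makes essential use of the hypothesis $h\in\frac12\Z$.
The excluded root $h=11/5$ has $c=142/5$, a value which also occurs in \cite[Section 3.1]{Ma}.
\end{rem}

\section{Matsuo-Norton trace formulae}

\subsection{Traces of two and three zero-modes}

\begin{lem}\label{lem:two}
Assume $(\mathrm C_4)$. For $a,b\in V_2$,
$$
  \tr_{V_h}\zm(a)\zm(b)=d\nu\big(2(5h+1)(a|\w)(b|\w)+(22h-c)(a|b)\big).
$$
\end{lem}

\begin{proof}
By \eqref{eq:z1} and Lemma \ref{lem:cas}, the trace is $d(\kappa_4|a_{-2}b)-d(\kappa_3|a_{-1}b)$.
By \eqref{eq:comm},
$$
  ([3]\,|\,a_{-1}b)=4(a|b),\quad ([4]\,|\,a_{-2}b)=6(a|b),\quad
  ([22]\,|\,a_{-2}b)=8(a|b)+2(a|\w)(b|\w).
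$$
Finally, $\beta=(5h+1)\nu$ and $6k_4+8\beta-4k_3=(22h-c)\nu$ by \eqref{eq:low}.
\end{proof}

\begin{prop}\label{prop:three}
Suppose $P\ne0$ and $(\mathrm C_6)$ holds. For $a,b,y\in P$,
$$
  \tr_{V_h}\zm(a)\zm(b)\zm(y)=\frac{dh(22h-c)(44h-c)}{c(5c+22)(5c+44)}\,(a|b|y).
$$
\end{prop}

\begin{proof}
Let $p$ be the component of $ab$ in $P$. By Proposition \ref{prop:six} we may define
$$
  u=b_{-1}a-\tfrac12L_{-1}p,\qquad
  w=b_{-2}a-\tfrac3{20}L_{-1}^2p-\tfrac{22}{5c+44}\big(L_{-2}-\tfrac3{10}L_{-1}^2\big)p .
$$
As $p$ is primary of weight 2, we have $L_1L_{-1}p=4p$, $L_1^2L_{-1}^2p=40p$,
$L_1^2L_{-2}p=L_2L_{-1}^2p=12p$ and $L_2L_{-2}p=(8+\frac c2)p$. With \eqref{eq:comm} this gives
$$
  L_1u=2(ab-p),\qquad L_1^2w=6(ab-p),\qquad L_2w=4(ab-p).
$$
These are multiples of $\w$. So $u$ and $w$, of weights 3 and 4, are orthogonal to the
Virasoro submodule $N$ generated by $y$.

For every $n$ we have $y_nW\subset N$, because $y_n\vac\in N$ and $[L_m,y_n]=(m-n)y_{m+n}$.
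Hence all $y_nu$ and $y_nw$ are orthogonal to $W$.
For $n=-1,-2$ they have weight at most 6, so \eqref{eq:z1} and Lemma \ref{lem:cas} give
$\tr_{V_h}\zm(u+w)\zm(y)=0$. On the other hand, \eqref{eq:z1} and \eqref{eq:z2} give
$$
  \zm(a)\zm(b)-\zm(u+w)=\Big(-1+\frac9{10}+\frac{22(h+\frac15)}{5c+44}\Big)\zm(p)
  =\frac{44h-c}{2(5c+44)}\,\zm(p).
$$
Multiply by $\zm(y)$, take the trace, and apply Lemma \ref{lem:two} with $(p|y)=(a|b|y)$.
\end{proof}

\subsection{The main theorem}

As in \cite{Y}, $\Sym$ is the sum of the formally distinct terms obtained by permuting
the indices, and $(a^0a^1a^2a^3a^4)\vac=a^0_{(3)}a^1_{(2)}a^2_{(1)}a^3_{(0)}a^4$. Put
\begin{align*}
  f_0&=8\big((70h^2+42h+8)c+29h^2-57h-2\big),\\
  f_1&=-4\big((14h+4)c^2-(308h^2+93h+1)c+170h^2+34h\big),\\
  f_2&=4c^3-(222h+1)c^2+(3008h^2+102h)c-1496h^2 .
\end{align*}
Thus $dhf_j$ is the coefficient $F^{(3)}_j$ of \cite{Y}.
The symbols $F^{(4)}_\bullet,F^{(5)}_\bullet\in\Q[c,d,h]$ stand for the polynomials listed
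in \cite[Section 6.2]{Y}. They matter only through the sums tabulated in Section \ref{app:sum}.

\begin{thm}[{\cite[Theorem 4.11]{Y}}]\label{thm:main}
Assume Condition \ref{cond:1} and $(\mathrm C_{2n})$, where $1\le n\le5$.
For $a^0,\dots,a^{n-1}\in V_2$, the trace $T_n=\tr_{V_h}\zm(a^0)\cdots\zm(a^{n-1})$ is given by
\begin{align*}
  D_2T_1={}&2hd\,(a^0|\w),\\[1mm]
  D_4T_2={}&4hd(5h+1)(a^0|\w)(a^1|\w)+2hd(22h-c)(a^0|a^1),\\[1mm]
  D_6T_3={}&hd\big(f_0\,(a^0|\w)(a^1|\w)(a^2|\w)+f_1\Sym(a^0|\w)(a^1|a^2)+f_2\,(a^0|a^1|a^2)\big),\\[1mm]
  D_8T_4={}&F^{(4)}_0\textstyle\prod_i(a^i|\w)+F^{(4)}_1\Sym(a^0|\w)(a^1|\w)(a^2|a^3)\\
   &+F^{(4)}_2\Sym(a^0|\w)(a^1|a^2|a^3)+F^{(4)}_3\Sym(a^0|a^1)(a^2|a^3)\\
   &+F^{(4)}_4(a^0a^1|a^2a^3)+F^{(4)}_5(a^0a^2|a^1a^3)+F^{(4)}_6(a^0a^3|a^1a^2),\\[1mm]
  D_{10}T_5={}&F^{(5)}_0\textstyle\prod_i(a^i|\w)+F^{(5)}_1\Sym(a^0|\w)(a^1|\w)(a^2|\w)(a^3|a^4)\\
   &+F^{(5)}_2\Sym(a^0|\w)(a^1|\w)(a^2|a^3|a^4)+F^{(5)}_3\Sym(a^0|\w)(a^1|a^2)(a^3|a^4)\\
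   &+\textstyle\sum_i(a^i|\w)\big(F^{(5)}_4(a^ja^k|a^la^m)+F^{(5)}_5(a^ja^l|a^ka^m)+F^{(5)}_6(a^ja^m|a^ka^l)\big)\\
   &+F^{(5)}_7\Sym(a^0|a^1)(a^2|a^3|a^4)+F^{(5)}_8(a^0a^1a^2a^3a^4)\\
   &+\textstyle\sum^*F^{(5)}_{i_0i_1i_2i_3i_4}(a^{i_0}a^{i_1}|a^{i_2}|a^{i_3}a^{i_4}).
\end{align*}
Here $j<k<l<m$ are the indices other than $i$, and $\sum^*$ runs over the 15 formally distinct terms.
\end{thm}

\begin{proof}
{\it Degrees 1 and 2.}
By Lemma \ref{lem:cas}, $T_1=d\alpha(\w|a^0)$ with $\alpha=2h/c$.
The formula for $T_2$ is Lemma \ref{lem:two}.

{\it Degree 3.}
Put $R=D_6/D_4=14c^2+129c-68$. Expansion shows
\begin{gather*}
  \tfrac c2f_0+2f_1=4h(5h+1)R,\qquad \tfrac c2f_1+2f_2=2h(22h-c)R,\\
  (5c+44)f_2=(22h-c)(44h-c)R+6c^2Q(c,h).
\end{gather*}
By trilinearity we may assume that each $a^i$ is $\w$ or a non-zero element of $P$.
Suppose that one argument is $\w$ and the others are $a,b$.
Then $T_3=h\tr_{V_h}\zm(a)\zm(b)$, and the right side of the formula is
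$$
  hd\big((\tfrac c2f_0+2f_1)(a|\w)(b|\w)+(\tfrac c2f_1+2f_2)(a|b)\big).
$$
So the first two identities reduce this case to degree 2.
If all three arguments lie in $P$, then $Q(c,h)=0$ and $5c+44\neq0$ by Proposition \ref{prop:six}.
The third identity then reduces the formula to Proposition \ref{prop:three}.

{\it Degrees 4 and 5.}
In both cases $(\mathrm C_8)$ holds, so $V_2=\C\w$ by Theorem \ref{thm:eight}.
By multilinearity we may take every $a^i=\w$, and then $T_n=dh^n$. With $s=(\w|\w)=c/2$,
$$
  (\w|\w|\w)=2s,\qquad(\w\w|\w\w)=4s,\qquad(\w\w|\w|\w\w)=8s,\qquad(\w\w\w\w\w)=12s,
$$
the last because $L_2L_1L_0L_{-1}\w=12s\vac$.
The sums $\Sym$ have $6,4,3$ terms for $n=4$ and $10,10,15,10$ terms for $n=5$.
So the right side is $\sum_{j=1}^nE_js^j$, where, omitting superscripts,
\begin{equation}\label{eq:E}
\begin{array}{c|ccccc}
 n&E_5&E_4&E_3&E_2&E_1\\ \hline
 4& &F_0&6F_1&8F_2+3F_3&4(F_4+F_5+F_6)\\
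 5&F_0&10F_1&20F_2+15F_3&20(F_4+F_5+F_6+F_7)&12F_8+8\sum^*F_{i_0\cdots i_4}
\end{array}
\end{equation}
These polynomials are added in Section \ref{app:sum}, and the sum is $dh^nD_{2n}$, as required.
\end{proof}

\begin{rem}
The proof shows that the formulae of degrees 4 and 5 hold with any coefficients
satisfying the single relation $\sum_jE_j(c/2)^j=dh^nD_{2n}$.
\end{rem}

\section{Application to the Baby-monster SVOA}

We have $Q(c,\frac32)=(c-16)(c-\frac{47}2)$, which gives the two central charges found in \cite{Ho}.
The Baby-monster SVOA has $(c,h,d)=(\frac{47}2,\frac32,4371)$, and its odd top level is a
conformal 6-design \cite{Ho}. For $a,b,y\in P$, Section 4 gives
$$
  \tr_{V_h}\zm(a)=0,\qquad \tr_{V_h}\zm(a)\zm(b)=38(a|b),\qquad
  \tr_{V_h}\zm(a)\zm(b)\zm(y)=5(a|b|y).
$$
A Virasoro vector of central charge $7/10$ has the form $e=\frac7{235}\w+a$ with $a\in P$,
$(a|a)=\frac{399}{1175}$ and $(a|a|a)=\frac{442}{235}(a|a)$. Therefore
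$$
  \tr_{V_h}\zm(e)^3=4371\Big(\frac{21}{470}\Big)^3
  +\Big(3\cdot\frac{21}{470}\cdot38+5\cdot\frac{442}{235}\Big)\frac{399}{1175}=\frac{5313}{1000}.
$$
This is the value used in \cite[Section 5.2]{Y} to study the 2A-elements of the Baby-monster.

\section{Appendix}

\subsection{Virasoro action on monomials}\label{app:vir}

The entries follow from the Virasoro relations and $L_n\vac=0$ for $n\ge-1$.
Those left blank are not needed.
{\small
$$
\begin{array}{l|l|l|l}
 &L_1&L_2&L_3\\ \hline
 {[2]}& &\frac c2\vac& \\
 {[3]}&4[2]& & \\ \hline
 {[4]}&5[3]&6[2]& \\
 {[22]}&3[3]&(8+c)[2]& \\ \hline
 {[5]}&6[4]& & \\
 {[32]}&4[22]& & \\ \hline
 {[6]}&7[5]&8[4]&9[3]\\
 {[42]}&5[32]&\frac c2[4]+6[22]&7[3]\\
 {[33]}&4[5]+8[32]&10[4]&(18+4c)[3]\\
 {[222]}&6[5]+9[32]&(24+\frac32c)[22]&15[3]\\ \hline
 {[7]}&8[6]& & \\
 {[52]}&6[42]& & \\
 {[43]}&4[42]+5[33]& & \\
 {[322]}&3[33]+4[222]& & \\ \hline
 {[8]}&9[7]&10[6]&11[5]\\
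 {[62]}&7[52]&\frac c2[6]+8[42]&9[32]\\
 {[53]}&4[52]+6[43]&7[33]&(8+2c)[5]+8[32]\\
 {[44]}&5[7]+10[43]&12[6]+12[42]&21[5]\\
 {[422]}&3[43]+5[322]&(8+c)[42]+6[222]&7[5]+14[32]\\
 {[332]}&4[52]+8[322]&10[42]+(10+\frac c2)[33]&(42+4c)[32]\\
 {[2222]}&27[7]+24[52]+18[322]&(48+2c)[222]&45[5]+60[32]
\end{array}
$$
}

\subsection{Sums of the coefficients in degrees 4 and 5}\label{app:sum}

Forming the combinations \eqref{eq:E} of the listed $F^{(n)}_\bullet$ gives the polynomials
printed as $E^{(n)}_j$ in \cite[Section 6.2]{Y}.
The tables show all coefficients of $E_j(c/2)^j/(cdh)$ as a polynomial in $c$ and $h$,
grouped by the power of $c$. Zero rows are omitted.
Within each group, the column of $h^{n-1}$ adds up to the number on the right, and the
columns of the lower powers of $h$ add up to zero.

\paragraph{Case $n=4$.}
{\small
$$
\begin{array}{c|c|rrrr|r}
 &j&h^3&h^2&h&1&\text{sum}\\ \hline
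 c^5&4&1050&1260&606&108&\\
    &3&0&-1260&-972&-216&\\
    &2&0&0&366&108&1050\\ \hline
 c^4&4&3305&-498&-701&78&\\
    &3&27720&19362&5166&-156&\\
    &2&0&-18864&-5929&-409&\\
    &1&0&0&1464&487&31025\\ \hline
 c^3&4&-251&918&-829&-6&\\
    &3&33684&-17490&2910&12&\\
    &2&241464&77748&11462&-2342&\\
    &1&0&-61176&-13543&2336&274897\\ \hline
 c^2&3&8004&-15732&-552&0&\\
    &2&37996&-69196&44240&-2232&\\
    &1&660096&84928&-43688&2232&706096\\ \hline
 c  &2&-77140&-61872&19756&-696&\\
    &1&64320&61872&-19756&696&-12820\\ \hline
 1  &1&-206448&0&0&0&-206448
\end{array}
$$
}
The total is $h^3D_8/c$, since
$$
  D_8/c=1050c^5+31025c^4+274897c^3+706096c^2-12820c-206448 .
$$

\paragraph{Case $n=5$.}
{\small
$$
\begin{array}{c|c|rrrrr|r}
 &j&h^4&h^3&h^2&h&1&\text{sum}\\ \hline
 c^6&5&11550&23100&20130&8580&1440&\\
    &4&0&-23100&-33660&-18480&-3600&\\
    &3&0&0&13530&11220&2680&\\
    &2&0&0&0&-1320&-420&\\
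    &1&0&0&0&0&-100&11550\\ \hline
 c^5&5&76675&30590&-25615&-10898&1608&\\
    &4&508200&640630&396240&92030&-4020&\\
    &3&0&-671220&-553445&-181091&-9774&\\
    &2&0&0&182820&101429&18681&\\
    &1&0&0&0&-1470&-6495&584875\\ \hline
 c^4&5&3767&-18410&29929&-16342&-24&\\
    &4&1900580&-217570&-504200&85930&60&\\
    &3&8317320&6205020&3186368&33372&-81960&\\
    &2&0&-5969040&-3213887&-527763&122880&\\
    &1&0&0&501790&424803&-40956&10221667\\ \hline
 c^3&4&-145580&532440&-480820&-3480&0&\\
    &3&13545380&-12577080&2346592&1321316&-122728&\\
    &2&58143360&27737760&6853602&-3391274&184092&\\
    &1&0&-15693120&-8719374&2073438&-61364&71543160\\ \hline
 c^2&3&2750596&-4039320&-3472036&1105848&-18528&\\
    &2&19549216&-50103960&30930304&-2972472&27792&\\
    &1&141373440&54143280&-27458268&1866624&-9264&163673252\\ \hline
 c  &2&-17527600&-30443040&11458480&-403680&0&\\
    &1&12282432&30443040&-11458480&403680&0&-5245168\\ \hline
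 1  &1&-47895936&0&0&0&0&-47895936
\end{array}
$$
}
The last column lists the coefficients of $(11c+232)D_8/c$, so the total is $h^4D_{10}/c$.

\begin{thebibliography}{FHL}

\bibitem[FHL]{FHL}
I.~B. Frenkel, Y.-Z. Huang and J. Lepowsky,
On axiomatic approaches to vertex operator algebras and modules,
{\it Mem. Amer. Math. Soc.} {\bf 104} (1993).

\bibitem[Ha]{Ha}
T. Hashikawa,
Conformal designs and minimal conformal weight spaces of vertex operator superalgebras,
{\it Pacific J. Math.} {\bf 284} (2016), 121--145.

\bibitem[Ho]{Ho}
G. H\"ohn,
Conformal designs based on vertex operator algebras,
{\it Adv. Math.} {\bf 217} (2008), 2301--2335; arXiv:math/0701626.

\bibitem[Li]{Li}
H. Li,
Symmetric invariant bilinear forms on vertex operator algebras,
{\it J. Pure Appl. Algebra} {\bf 96} (1994), 279--297.

\bibitem[Ma]{Ma}
A. Matsuo,
Norton's trace formulae for the Griess algebra of a vertex operator algebra with larger symmetry,
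{\it Comm. Math. Phys.} {\bf 224} (2001), 565--591; arXiv:math/0007169.

\bibitem[N]{N}
S.~P. Norton,
The Monster algebra: some new formulae,
{\it Contemp. Math.} {\bf 193} (1996), 297--306.

\bibitem[T]{T}
M.~P. Tuite,
Exceptional vertex operator algebras and the Virasoro algebra, arXiv:0811.4523.

\bibitem[TV]{TV}
M.~P. Tuite and H.~D. Van,
On exceptional vertex operator (super) algebras, arXiv:1401.5229.

\bibitem[Y]{Y}
H. Yamauchi,
Extended Griess algebras and Matsuo-Norton trace formulae, arXiv:1206.3380.

\bibitem[Z]{Z}
Y. Zhu,
Modular invariance of characters of vertex operator algebras,
{\it J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}

\end{document}
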